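\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathcal N}
\newcommand{\Ball}{\mathbb B}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\textbf{Cycle symmetry, circulations, and entropy production for diffusion processes on manifolds of dimension two and three}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stationary current and the entropy production of a Markov chain are sums over the simple cycles formed by its trajectory. For diffusions, such a description has been available on the circle. We establish it for every smooth nondegenerate diffusion on a closed manifold of dimension two or three, the remaining dimensions in which paths have double points. We construct the point process of cycles of the diffusion, which are fractal Jordan curves, as a scaling limit that does not depend on the approximating Markov chains. We prove the cycle symmetry: given the unoriented cycles, their orientations are independent, with odds equal to the exponential of the affinity. We then prove a strong law of large numbers for the sample circulations and show that the limiting circulation measure represents the whole stationary current and the whole entropy production rate. Fluctuation theorems and a cycle decomposition of Stratonovich integrals follow.
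\end{abstract}

\section{Introduction}
A system in a nonequilibrium steady state keeps running through closed circuits, and it dissipates because it runs through them more often in one direction than in the other. For a finite Markov chain this picture is a theorem. Follow a trajectory and remove each simple cycle as soon as it closes. A cycle $c$ is then removed at an almost sure rate $w_c$, called its circulation. The stationary current is the superposition of the cycles with these weights, and the entropy production rate is
\begin{equation}\label{chainformula}
e=\frac12\sum_c(w_c-w_{c^-})\log\frac{w_c}{w_{c^-}},
\end{equation}
where $c^-$ is the reversed cycle \cite{QQ,JQQ,Kal}. Jia, Jiang and Qian \cite{JJQ} proved that the forming times of $c$ and $c^-$ obey an exact symmetry, and Pietzonka, Guioth and Jack \cite{PGJ} obtained the corresponding symmetry of the cycle counts.

Ge, Jia and Jiang \cite{GJJ} developed this theory for diffusions on the circle, where there are just two cycles. If $T^\pm$ are their forming times, then
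\begin{equation}\label{circle}
P(T^+\le u,\ T^+<T^-)=e^{\gamma}P(T^-\le u,\ T^-<T^+),\qquad u\ge0,
\end{equation}
for a constant $\gamma$, the affinity. From this cycle symmetry they derived limit theorems and fluctuation theorems for the sample circulations.

In higher dimensions, the circulations studied so far are rotation numbers around homology classes, and these account for only part of the entropy production. Qian and Wang \cite{QW} describe the rest as a hidden circulation of a lifted process; see also \cite[Chapter 5]{JQQ} and the recent decomposition in \cite{ERT}. On a sphere there are no rotation numbers at all. Extending \eqref{chainformula} itself meets three obstacles. The path has no first cycle, so the cycles cannot be defined recursively. Their removal is a discontinuous operation on paths. Finally, infinitely many cycles form in every time interval.

In this paper we obtain the extension. Let $X$ have generator $\frac12\Delta+b$ on a closed Riemannian manifold $M$ of dimension two or three; every smooth nondegenerate diffusion has this form for some metric. We show that the cycles of Markov chains approximating $X$ converge, jointly with the path, to a point process of Jordan curves whose law depends only on the diffusion (Theorem \ref{process}). The affinity $\gamma(c)=2\oint_cb$ of each curve is well defined. Given the unoriented cycles formed by time $t$, their orientations are independent with odds $e^{\gamma(c)}$, and \eqref{circle} extends to families of cycles (Theorem \ref{symmetry}). The sample circulations converge almost surely to a deterministic measure $w$ on Jordan curves, which is also the limit of the circulations of the chains (Theorem \ref{lln}). Our main result, Theorem \ref{main}, is that the stationary current $j$ and the entropy production rate $e$ satisfy
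\begin{equation}\label{representation}
\int_M\langle\alpha,j\rangle\,d\mathrm{vol}=\frac12\int\Big(\oint_c\alpha\Big)(w-w^-)(dc),\qquad
e=\frac12\int\log\frac{dw}{dw^-}\;d(w-w^-)
\end{equation}
for all smooth one-forms $\alpha$. Here $w^-$ is the image of $w$ under reversal, and the integrals converge absolutely. Thus all of the dissipation is carried by cycles that the path actually forms. The restriction on the dimension is necessary, since in dimension four and above Brownian motion has no double points.

The construction is related to loop-erased random walk, which is what remains after the cycles are removed. Its scaling limit is due to Lawler, Schramm and Werner \cite{LSW} in the plane and to Kozma \cite{Koz} on $\mathbb Z^3$, and was coupled with Brownian motion in \cite{Zhan,SS,BS}. Cai, Croydon, Li and Shiraishi \cite{CCLS} proved its universality for reversible networks in Euclidean three-space. On surfaces without drift, closely related measures on simple loops were constructed by Kassel and Kenyon \cite{KK} and by Benoist and Dub\'edat \cite{BD}. Here we need the erased cycles together with their forming times, in curved space, with drift, and over unbounded time. We borrow three ideas: the straight runs of Aizenman and Burchard \cite{AB}, Schramm's quasi-loop argument \cite{Sch}, and Cai's method of identifying a loop-erasure by random test sets \cite{Cai,CCLS}. The versions we use are proved below. We do not decide whether the cycles are a function of the path alone (compare \cite[Remark 1.8]{CCLS}), and we do not extend the central limit theorem and large deviation principle of \cite{GJJ}.

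Section 2 contains identities and estimates for the approximating chains, and Section 3 constructs the cycle process. The cycle symmetry is proved in Section 4 and the strong law in Section 5. Section 6 gives \eqref{representation} and the fluctuation theorems. Two technical proofs are placed in Section 7.

\section{Cycle dynamics of the approximating Markov chains}
Throughout, $M$ is a closed connected Riemannian manifold of dimension $d\in\{2,3\}$, with distance $|x-y|$ and balls $\Ball(x,r)$. The smooth vector field $b$ is identified with a one-form. Constants $C$ may change from line to line and never depend on the mesh or on the starting point.

Let $\mathcal P$ be the space of curves in $M$ modulo increasing reparametrization, with the uniform distance. Let $\mathcal C$ be the analogous space of oriented closed curves without base point. Write $\|\xi\|_p$ for the $p$-variation of a curve and $S_r(\xi)$ for the least number of arcs of diameter at most $r$ into which it can be cut; for closed curves, minimize over the base point. For $1<p<2$ we have the standard bounds
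\begin{equation}\label{variation}
S_r(\xi)\le1+r^{-p}\|\xi\|_p^p,\qquad \|\xi\|_p^p\le C\sum_{r=1,\frac12,\frac14,\dots}r^pS_r(\xi),\qquad \Big|\int_\xi\alpha\Big|\le C_\alpha(1+\|\xi\|_p^p),
\end{equation}
where the integral is Young's \cite{You}. The sets $\{\|\xi\|_p\le A\}$ are compact, and the integral is continuous on each of them.

\subsection{Discretizations}
\begin{definition}
A \emph{discretization} consists of meshes $\delta_n\to0$, finite sets $V_n\subset M$, probability measures $m_n$ on $V_n$, and symmetric conductances $a_n\ge0$ with the properties below. Here $x,y$ are adjacent if $a_n(x,y)>0$, and $Q^0_n$ and $P^0$ denote the generator and the law of the chain with rates $a_n(x,y)/m_n(x)$.
\begin{itemize}
\item[(D1)] $V_n$ is $\delta_n$-separated and $C_0\delta_n$-dense. Distinct points within distance $3C_0\delta_n$ are adjacent, and adjacent points are within distance $C_1\delta_n$. The masses are uniformly comparable to $\delta_n^d$, and the nonzero conductances to $\delta_n^{d-2}$.
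\item[(D2)] $m_n$ converges to the normalized volume, and under $P^0$ the chains converge in law to Brownian motion whenever their starting points converge.
\item[(D3)] $E^0_x\int_0^t|Q_n^0g|(X^n_s)\,ds\le C_g\sqrt t$ for every smooth $g$ and $t\le1$.
\end{itemize}
\end{definition}
Edges are drawn as minimizing geodesics. The chain $X^n$ approximating $X$ has law $P$ and rates
\[
q(x,y)=\frac{a_n(x,y)}{m_n(x)}\exp\int_{[x,y]}b .
\]
We often omit $n$. Let $\mathsf p_t$ be the transition density with respect to $m$, let $\tau_K$ be the hitting time of $K$, and let $Z_t=dP/dP^0$ on $[0,t]$. The next lemma collects routine facts and is proved in Section 7.

\begin{lemma}\label{standard}
Discretizations exist, and each has the following properties.\\
(a) $\mathsf p_1\ge1/C$, and for $t\le1$,
\[
\mathsf p_t\le C(t\vee\delta^2)^{-d/2},\qquad P_x\Big(\sup_{s\le t}|X_s-x|\ge r\Big)\le C\exp\Big(-\frac r{C(\sqrt t\vee\delta)}\Big).
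\]
(b) Under $P^0$, the density $Z_t$ and the line integrals of smooth one-forms along $X^n[0,t]$ have bounded moments of all orders. They converge, jointly with $X^n$, to the Girsanov density and to the Stratonovich integrals.\\
(c) If $b=0$, then $\mathsf p_t$ converges uniformly to the heat kernel, locally uniformly in $t>0$.
\end{lemma}

\subsection{The derived chain}
The \emph{derived chain} $\eta_t$ \cite{JQQ} is a simple path from $X_0$ to $X_t$, with $\eta_0=(X_0)$. When $X$ jumps to a vertex outside $\eta$, that vertex is appended. When $X$ jumps at time $t$ to a vertex of $\eta$, a simple cycle $c$ is formed and $\eta$ is cut back to that vertex. Let $\N$ be the point process of the pairs $(t,c)$, and let $\N_t$ be the counting measure of the cycles formed in $[0,t]$. We write $\xi[i,j]$ for the arc of a path between its $i$th and $j$th vertices.

Let $q(\xi)$ be the product of the rates along a path or cycle, and let $q_x=\sum_yq(x,y)$. Then $q(c)/q(c^-)=e^{\gamma(c)}$, where $\gamma(c)=2\oint_cb$. For $\lambda>0$, weights $z_c\in[0,1]$ and $A\subset V$, put
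\[
D_{\lambda,z}(A)=\sum_\Gamma\ \prod_{c\in\Gamma}\big(-z_cq(c)\big)\prod_{x\notin A\cup\bigcup\Gamma}(\lambda+q_x),
\]
where $\Gamma$ runs over families of vertex-disjoint cycles in $V\setminus A$. For $z\equiv1$ this is the determinant $D_\lambda(A)$ of $\lambda-Q$ restricted to $V\setminus A$, where $Q$ is the generator. Write $z^{\N_t}=\prod_cz_c^{\N_t(c)}$. The following identity belongs to the theory of heaps of cycles \cite{Vie,Hel}.

\begin{lemma}
For every simple path $\xi$ starting from $x$,
\begin{equation}\label{gen}
\int_0^\infty e^{-\lambda t}E_x[z^{\N_t};\eta_t=\xi]\,dt=q(\xi)\frac{D_{\lambda,z}(\xi)}{D_{\lambda,z}(\emptyset)}.
\end{equation}
\end{lemma}
\begin{proof}
Write $D=D_{\lambda,z}$ and $g_A(y)=\int_0^\infty e^{-\lambda t}E_y[z^{\N_t};X_t=y,\tau_A>t]\,dt$. Splitting the path at its last visits to $\xi_0,\xi_1,\dots$ shows that the left side is $q(\xi)\prod_ig_{\{\xi_0,\dots,\xi_{i-1}\}}(\xi_i)$. It suffices to prove $g_A(y)=D(A\cup\{y\})/D(A)$, and we use downward induction on $A$. Classify the excursions from $y$ by the cycle formed on returning to $y$. The induction hypothesis gives
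\[
\frac1{g_A(y)}=\lambda+q_y-\sum_{c\ni y,\ c\cap A=\emptyset}z_cq(c)\frac{D(A\cup c)}{D(A\cup\{y\})}.
\]
Sorting the terms of $D(A)$ by the cycle through $y$ shows that this equals $D(A)/D(A\cup\{y\})$.
\end{proof}

Multiplying \eqref{gen} by the rate of the jump that closes $c$ yields
\begin{equation}\label{palm}
E_x\sum_{t:\,(t,c)\in\N}e^{-\lambda t}z^{\N_{t-}}=q(c)\sum_\xi q(\xi)\frac{D_{\lambda,z}(\xi\cup c)}{D_{\lambda,z}(\emptyset)},
\end{equation}
where $\xi$ runs over simple paths from $x$ that meet $c$ exactly at their last vertex. From now on $T$ is an independent exponential time of rate $\lambda$. The last-visit decomposition in $V\setminus c$ gives $\sum_\xi q(\xi)D_\lambda(\xi\cup c)/D_\lambda(c)=E_xe^{-\lambda\tau_c}$. Hence
\begin{equation}\label{mean}
E_x\N_T(c)=w_\lambda(c)\,E_xe^{-\lambda\tau_c},\qquad\text{where } w_\lambda(c)=q(c)\frac{D_\lambda(c)}{D_\lambda(\emptyset)}.
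\end{equation}
The circulation $w^n(c)=\lim_{t\to\infty}E_x\N_t(c)/t$ exists because $\eta$ is a finite Markov chain. By \eqref{mean} it equals $\lim_{\lambda\to0}\lambda w_\lambda(c)$, so it does not depend on $x$.

\subsection{Hitting and variation estimates}
The next lemma says that \emph{every} path inside the range of the chain is easy to hit. It therefore applies to all states of $\eta$ and all cycles at once. Its proof is in Section 7.

\begin{lemma}\label{thick}
There are $\kappa\in(0,1/4]$ and $C_2$ with the following property. Call $K\subset V$ \emph{$r$-thick} if $P_y(\tau_K>\sqrt r)\le C_2r^\kappa$ for all vertices $y$ with $\dist(y,K)\le r$. Let $H_r$ be the event that every path of diameter at least $r^{1/3}$ with all its vertices in $X[0,t]$ is $r$-thick. Then $P_x(H_r^c)\le C_tr^2$ for $\delta\le r\le1$.
\end{lemma}
Since $\mathsf p_1\ge1/C$, a nonempty $r$-thick set with $r$ small satisfies
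\begin{equation}\label{hit}
\max_xE_x\tau_K\le Cr^{-3}.
\end{equation}
For $r\le\delta$ this holds for every nonempty $K$.

We call $(j,j+1]$ the $j$th \emph{window}. Put $\delta'=8C_1\delta$. For $\delta'\le r\le1$, divide the jumps in each window into \emph{$r$-blocks}, ending a block as soon as $X$ is at distance at least $r/8$ from where the block began. The edges of a block form a set of diameter at most $r/2$. By Lemma \ref{standard}(a), the time needed to move by $r/8$ exceeds $r^2/C$ with probability at least $1/2$. The number $Y_{j,r}$ of $r$-blocks in window $j$ therefore satisfies
\begin{equation}\label{blocks}
EY_{j,r}^k\le C_kr^{-2k},\qquad k\ge1.
\end{equation}

Each edge of $\eta_t$ or of a cycle is one particular jump of $X$, and these jumps appear in chronological order. For an arc $\zeta$ of a state or of a cycle, let $B_r(\zeta)$ be the number of $r$-blocks represented in it. Then $S_r(\zeta)\le B_r(\zeta)$, and $B_r(\zeta)\ge3$ if $\diam\zeta>r$. If a block occurs in $\zeta$ and is neither the first nor the last, then it has ended and all its surviving jumps lie in $\zeta$. So for arcs $\zeta_i$ with no jump in common,
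\begin{equation}\label{count}
\sum_i(B_r(\zeta_i)-2)^+\le\sum_jY_{j,r},
\end{equation}
where $j$ runs over the windows from which their jumps come. In particular, $\N_t(\diam c>r)\le\sum_{j<t}Y_{j,r}$.

\begin{lemma}\label{few}
Let $\eta_t^{(j)}$ be the arc of $\eta_t$ made in window $j$, and let $R_{j,r}=\sup_tB_r(\eta_t^{(j)})$. Then $ER_{j,r}\le Cr^{-2+\kappa}$.
\end{lemma}
\begin{proof}
Only times $t$ in the window matter. When a block ends, at a time $\sigma$, and has surviving jumps, let $\xi$ be the part of $\eta_\sigma^{(j)}$ that precedes them. Then $\dist(X_\sigma,\xi)\le r$. If the block is still represented at time $t$, then $X$ has avoided $\xi$ during $[\sigma,t]$. So every block represented in $\eta_t^{(j)}$ is of one of three types:
\begin{itemize}
\item[(i)] $\diam\xi\ge r^{1/3}$, and $X$ avoids $\xi$ during $[\sigma,\sigma+\sqrt r]$;
\item[(ii)] it has not ended by time $t-\sqrt r$;
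\item[(iii)] it begins within $2r^{1/3}$ of the first vertex of $\eta_t^{(j)}$.
\end{itemize}
By the strong Markov property and Lemma \ref{thick} for this window, the expected number of blocks of type (i) is at most $C_2r^\kappa EY_{j,r}+E[Y_{j,r};H_r^c]\le Cr^{-2+\kappa}$.

By Lemma \ref{standard}(a), the expected time spent during a window in a ball of radius $4r^{1/3}$ is at most $Cr^{2/3}\log(2/r)\le C\sqrt r$. Fix either a ball of radius $3r^{1/3}$ or a time interval of length $2\sqrt r$. From any stopping time on, the number of blocks of the window begun there has conditional mean at most $Cr^{-3/2}$. Its eighth moment is therefore at most $Cr^{-12}$. A family of $Cr^{-1}$ such balls and intervals covers all cases of (ii) and (iii). The maximal count over this family has mean at most $Cr^{-1/8-3/2}\le Cr^{-2+\kappa}$.
\end{proof}

We fix $p_0=2-\kappa/3$ and $p=2-\kappa/4$. A simple path or cycle in $V$ has boundedly many vertices in a ball of radius $2\delta'$, so for it the sum in \eqref{variation} may be restricted to $r\ge\delta'$. Lemma \ref{few} then gives
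\begin{equation}\label{pvar}
E\sup_{u\le t}\|\eta^n_u\|_p^p\le C_t.
\end{equation}

\section{The cycle process of a diffusion}
A \emph{test function} is a bounded continuous function on $\mathcal C$ that vanishes on $\{\diam c\le\eps\}$ for some $\eps>0$. Convergence of measures on $\mathcal C$ is understood against test functions, and similarly on $[0,\infty)\times\mathcal C$, locally in time.

\begin{theorem}\label{process}
For any discretization and any starting points $x_n\to x$, the triple $(X^n,\eta^n,\N^n)$ converges in law to a limit $(X,\eta,\N)$, with $\eta^n$ converging in $D([0,\infty),\mathcal P)$. The law of the limit depends only on $M$, $b$ and $x$. Almost surely the atoms $(t,c)$ of $\N$ correspond to the jumps of $\eta$. For each atom, $c$ is a Jordan curve of finite $p$-variation with $X_t\in c\subset X[0,t]$, and $\eta_{t-}$ is $\eta_t$ followed by $c$.
\end{theorem}
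We call $\N$ the \emph{cycle process} of $X$. For a general initial distribution it is defined by conditioning on $X_0$. By Lemma \ref{standard}(b), the theorem for general $b$ follows from the case $b=0$ on multiplying by $Z_t$. We assume $b=0$ in the rest of this section.

\subsection{Tightness}
\begin{lemma}\label{quasi}
Fix $t,\eps>0$. Consider the event that for some $u\le t$ and $i<j$ we have $|\eta_u(i)-\eta_u(j)|\le r$, while both $\eta_u[i,j]$ and $\eta_u[j,\mathrm{end}]$ have diameter greater than $\eps$. Its probability tends to $0$ as $n\to\infty$ and then $r\to0$.
\end{lemma}
\begin{proof}
Call $v$ a near return if $|\eta_v(i)-X_v|\le r$ for some $i$ with $\diam\eta_v[i,\mathrm{end}]>\eps$. Let $\sigma_1$ be the first near return, take the least such $i$, and let $\sigma_1'$ be the next hitting time of $K_1=\eta_{\sigma_1}[0,i]$. Let $\sigma_2$ be the first near return at or after $\sigma_1'$, and continue in this way. The arcs $\eta_{\sigma_k}[i,\mathrm{end}]$ have no jump in common. By \eqref{count}, the number of $\sigma_k\le t$ has mean bounded in $n$ and $r$.

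If $\diam K_k<r^{1/3}$, then $X$ has come back within $2r^{1/3}$ of $X_0$ after leaving $\Ball(X_0,\eps/3)$. This has vanishing probability, because points are polar for Brownian motion. By Lemma \ref{thick} and the strong Markov property, with probability tending to one we have $\sigma_k'\le\sigma_k+\sqrt r$ whenever $\sigma_k\le t$. We may also assume that $X$ oscillates by less than $\eps/2$ on time intervals of length $\sqrt r$.

Suppose now that $u,i,j$ are as in the statement. Let $v\le u$ be the time of the jump that made the edge $\eta_u[j-1,j]$. Then $\eta_v=\eta_u[0,j]$, so $v$ is a near return and lies in some $[\sigma_k,\sigma_k')$. During that interval $\eta$ properly extends $K_k$, and at time $\sigma_k'$ it is an initial part of $K_k$. The edge is thus erased by time $\sigma_k'$, and $u<v+\sqrt r$. This contradicts $\diam\eta_u[j,\mathrm{end}]>\eps$.
\end{proof}

\begin{lemma}\label{tight}
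The processes $\eta^n$ are tight. Along a convergent subsequence, $\N^n$ converges jointly to the process of jumps of the limit $\eta$, and these jumps have the form stated in Theorem \ref{process}. At each fixed time, $\eta$ is almost surely continuous and its value is a simple curve.
\end{lemma}
\begin{proof}
Compact containment follows from \eqref{pvar}. Suppose that the event of Lemma \ref{quasi} fails, and that $X$ oscillates by at most $r/2$ on $[s,s']\subset[0,t]$. For $u\in[s,s']$, the path $\eta_u$ is $\eta_s[0,I_u]$ followed by an arc of diameter at most $r$. The index $I_u$ is nonincreasing, and the vertices $\eta_s(I_u)$ are within $r$ of each other. As long as $\diam\eta_s[I_u,\mathrm{end}]\le\eps$, the path $\eta_u$ is within $\eps+r$ of $\eta_s$. For later times $u<u'$ we have $\diam\eta_s[I_{u'},I_u]\le\eps$. So on $[s,s']$ the process is within $\eps+2r$ of a step function with at most one jump. Since $\diam\eta_u$ is also small for small $u$, tightness follows \cite[Chapter 3]{EK}.

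By Lemma \ref{quasi}, all limit curves $\eta_t$ and $\eta_{t-}$, parametrized on $[0,1]$ without intervals of constancy, are injective on $[0,1)$. A jump of $\eta^n$ adds one edge or removes one cycle. Each jump of $\eta$ is therefore a limit of cycle removals. Conversely, if cycles $c^n$ converge to a nonconstant $c$, then the states before and after their removal have distinct limits, so they give a jump of $\eta$. Thus $\N^n$ converges. Each limit cycle is a closed terminal arc of $\eta_{t-}$, hence a Jordan curve.

Finally, if the endpoint of $\eta_t$ or $\eta_{t-}$ coincides with an earlier point of that curve, then $X_t\in X[0,t-h]$ for some $h>0$. For fixed $t$ this has probability zero, since $X[0,t-h]$ has zero volume.
\end{proof}

\subsection{Identification of the limit}
Fix $\lambda>0$. Let $\mu$ be the Brownian loop measure with killing rate $\lambda$. It is obtained by integrating the unnormalized bridge measure from $y$ to $y$ of duration $t$ over $y$ and against $e^{-\lambda t}dt/t$. For compact sets $A,K$ define the symmetric kernel
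\[
\Phi(A,K)=1_{\{A\cap K=\emptyset\}}\exp\big(-\mu(\text{loops meeting both $A$ and $K$})\big).
\]
Define $\mu_n$ and $\Phi_n$ in the same way for the chain, identifying a set with the vertices it contains. The identity $\log\det=\Tr\log$ gives
\begin{equation}\label{phi}
\Phi_n(A,K)=1_{\{A\cap K=\emptyset\}}\frac{D_\lambda(A\cup K)D_\lambda(\emptyset)}{D_\lambda(A)D_\lambda(K)}.
\end{equation}
Let $A^\rho$ be the closed $\rho$-neighbourhood of $A$. We call random sets $K_n\subset V_n$ \emph{asymptotically thick} if $P(K_n\text{ is $r$-thick})\to1$ as $n\to\infty$ and then $r\to0$.

\begin{lemma}\label{continuity}
Let $K_n$ be asymptotically thick and converge almost surely to $K$ in the Hausdorff metric. Then for every compact $A$,
\[
\lim_{\rho\to0}\limsup_{n\to\infty}E|\Phi_n(A^\rho,K_n)-\Phi(A,K)|=0.
\]
\end{lemma}
\begin{proof}
The sum over $y$ of the discrete bridge measures of duration $t$ is invariant under rotation of the loop. Its marginal on $[0,t/2]$ is at most $\sup\mathsf p_{t/2}$ times the law of the chain started from $m$. By Lemma \ref{standard}(a), loops of diameter greater than $\eps$ thus have mass at most $C_\eps(t\wedge1)$; for $t<\delta^2$, use also that a jump occurs with probability at most $Ct/\delta^2$. Together with (D2) and Lemma \ref{standard}(c), this shows that $\mu_n\to\mu$ against test functions.

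Next consider loops of diameter greater than $\eps$ that come within $r$ of an $r$-thick set and miss it. Those of duration at most $t_0$ have $\mu_n$-mass at most $C_\eps t_0$. For the others we may assume, at the cost of a factor $4$, that the close approach occurs in the first quarter. Their mass is then at most $C_{t_0}r^\kappa$ once $\sqrt r\le t_0/4$. So the mass of these near misses tends to $0$ with $r$, uniformly in $n$ and in the set.

The loops meeting both $A^\rho$ and $K^r$ form a closed set. Letting $n\to\infty$ and then $r\to0$ gives $\liminf_n\Phi_n(A^\rho,K_n)\ge\Phi(A^\rho,K)$, and the right side increases to $\Phi(A,K)$ as $\rho\to0$.

It remains to show that $(\Phi_n(A^\rho,K_n)-\Phi(A,K))^+\to0$ in probability. If $A$ meets $K$, then $\Phi_n(A^\rho,K_n)=0$ for large $n$. Otherwise, for small $r$, consider the open set of loops at distance less than $r/2$ from both $A$ and $K$. Its $\mu_n$-mass is asymptotically at least $-\log\Phi(A,K)$. Its discrete members meet $A^\rho$ and come within $r$ of $K_n$. If $K_n$ is $r$-thick, they meet $K_n$ apart from the near misses just estimated.
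\end{proof}

Put $h_K(y)=P_y(X[0,T]\cap K=\emptyset)$ for Brownian motion. The next lemma is a variant of Cai's construction \cite{Cai}. We prove it by cycle popping \cite{Wil}.

\begin{lemma}\label{probe}
For continuous probability densities $\phi_1,\dots,\phi_k$ on $M$, there is a random compact set $\mathcal A$ such that $E\,\Phi(\mathcal A,K)=\prod_{i}\int h_K\phi_i$ for every compact $K$.
\end{lemma}
\begin{proof}
Run $k$ independent chains, killed at rate $\lambda$, one after another from given vertices. At each vertex, record the successive departures as a stack of arrows, the first on top, with killing recorded as an arrow to a cemetery. Call a system of stacks complete if it arises in this way. Its probability is the product of the probabilities of its arrows.

Suppose that $s$ is obtained from $s'$ by placing a cycle $c$ on top. The first walker to reach $c$ goes around it and then continues as in $s'$. Hence $s$ is complete if and only if $s'$ is complete and $c$ meets the support of $s'$. Distinct top cycles are disjoint, so removing top cycles for as long as possible leads to a unique complete system, the core. Let $\mathcal A_n$ be its support.

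The complete systems with a given core thus correspond to the heaps of cycles all of whose bottom pieces meet $\mathcal A_n$. By Viennot's inversion formula \cite{Vie}, if $K\cap\mathcal A_n=\emptyset$, the total weight of those heaps that avoid $K$ is
\[
\frac{D_\lambda(\mathcal A_n\cup K)}{D_\lambda(K)}\prod_{y\in\mathcal A_n}(\lambda+q_y).
\]
Dividing by the same expression for $K=\emptyset$ and using \eqref{phi}, we obtain
\begin{equation}\label{probeid}
E\,\Phi_n(\mathcal A_n,K)=P(\text{all $k$ chains avoid }K).
\end{equation}

Now choose the starting points independently, with laws proportional to $\phi_im_n$. The set $\mathcal A_n$ is a union of $k$ paths inside the union of the ranges, each joining a starting point to a killing site. Their diameters are therefore bounded below in probability. Since $\mathsf p_1\ge1/C$, the joint law of the $k$ chains up to a fixed time is at most a constant times the law of $k$ segments of one chain separated by unit gaps. By Lemma \ref{thick}, $\mathcal A_n$ is asymptotically thick. Let $\mathcal A$ be a subsequential limit in law. Apply \eqref{probeid} to $K^\rho$, and use Lemma \ref{continuity} as $n\to\infty$ and then $\rho\to0$.
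\end{proof}

\begin{lemma}\label{transition}
Let $(X,\eta)$ be a subsequential limit, with filtration $\mathscr G_s$. Fix $s\ge0$. Let $F$ be the initial arc of $\eta_s$ up to its first point lying in $X[s,s+T]$, and let $\sigma\ge s$ be the first time $X$ visits that point. Then for every compact $A$,
\begin{equation}\label{dual}
E[\Phi(A,\eta_{s+T})\mid\mathscr G_s]=E\big[\Phi(A,F)\,1_{\{X[\sigma,s+T]\cap A=\emptyset\}}\mid\mathscr G_s\big].
\end{equation}
\end{lemma}
\begin{proof}
For the chain, let $y_n$ be the first vertex of $\eta^n_s$ that is visited in $[s,s+T]$. Let $\sigma_n$ be the time of the first such visit, and let $F_n$ be the set of vertices preceding $y_n$. Given $y_n$ and the past up to $\sigma_n$, the rest of the path is the killed chain from $y_n$ conditioned to avoid $F_n$. If $\zeta$ is its loop-erasure, then $\eta^n_{s+T}=F_n\cup\zeta$. By \eqref{gen} in $V\setminus F_n$, the unnormalized weight of $\zeta$ is $\lambda q(\zeta)D_\lambda(F_n\cup\zeta)/D_\lambda(F_n)$. By \eqref{phi},
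\[
\sum_\zeta\lambda q(\zeta)\frac{D_\lambda(F_n\cup\zeta)}{D_\lambda(F_n)}\Phi_n(A,F_n\cup\zeta)
=\Phi_n(A,F_n)\sum_{\zeta\cap A=\emptyset}\lambda q(\zeta)\frac{D_\lambda(A\cup F_n\cup\zeta)}{D_\lambda(A\cup F_n)}.
\]
The last sum is the probability that the killed chain from $y_n$ avoids $A\cup F_n$. This proves the discrete form of \eqref{dual}. We apply it to $A^\rho$, multiply by a bounded continuous function of finitely many $\eta^n_u$ with $u\le s$, and let $n\to\infty$ and then $\rho\to0$.

The sets $\eta^n_{s+T}$ are asymptotically thick by Lemma \ref{thick}. For $s=0$ we have $F_n=\emptyset$ and $\sigma_n=0$, and Lemma \ref{continuity} gives \eqref{dual}, since $\Phi(A,\{x\})=1_{\{x\notin A\}}$. For $s>0$ it suffices to show that $(F_n,\sigma_n)\to(F,\sigma)$. Indeed, $F$ is nonconstant because $X_0$ is polar, so $F_n$ is then asymptotically thick too.

Any joint limit $F'$ of $F_n$ is an initial arc of $\eta_s$ ending in $X[s,s+T]$. Cut $\eta^n_s$ into arcs of diameter between $\eps/2$ and $\eps$, apart from the last one. By \eqref{pvar}, the number of cut points is tight. If the initial arc ending at a cut point is $r$-thick, the probability that $X^n[s,s+T]$ comes within $r$ of it and misses it is at most $C_2r^\kappa+\lambda\sqrt r$. So, with probability tending to one as $n\to\infty$ and $r\to0$, the initial arc ending at the last cut point before $y_n$ is at distance at least $r$ from $X^n[s,s+T]$. As $\eps$ is arbitrary, $X[s,s+T]$ meets $F'$ only at its endpoint. Thus $F'=F$.

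Any limit of $\sigma_n$ is a time in $[s,s+T]$ at which $X$ visits the endpoint of $F$. If there were two such times, then for a rational $u$ between them, $X$ would return after time $u$ to the first point of $\eta_s$ lying in $X[s,u]$. That point is $\mathscr G_u$-measurable, and $X$ is a $(\mathscr G_u)$-Brownian motion, so this has probability zero. Hence $\sigma_n\to\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{process}]
By Lemma \ref{tight}, it remains to show that two subsequential limits, possibly from different discretizations, have the same law. The right side of \eqref{dual} is a function of $A$ and $\eta_s$ defined through Brownian motion alone. Integrate it over the law of the set $\mathcal A$ of Lemma \ref{probe}. We find that all conditional joint moments of the bounded variables $\int h_K\phi$, where $K=\eta_{s+T}$, are the same functions of $\eta_s$ for both limits.

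The function $h_K$ is positive and continuous off $K$. Avoiding a compact set is an open condition on paths, so $h_K$ is at most the lower limit of its discrete counterparts. Asymptotic thickness then gives $\sup_{K^r}h_K\to0$ as $r\to0$, almost surely. So $h_K$ is continuous with zero set $K$. Countably many integrals $\int h_K\phi$ therefore determine the set $K$, and with it the simple curve $\eta_{s+T}$ starting from $x$.

Consequently, if $(\eta_{s_1},\dots,\eta_{s_l})$ has the same law for both limits, where $s_1<\dots<s_l$, then so does $(\eta_{s_1},\dots,\eta_{s_l},\eta_{s_l+T})$. This holds for every $\lambda$. By uniqueness of Laplace transforms and right-continuity, $T$ can be replaced by any fixed time. Induction on $l$, starting from $s_1=0$, finishes the proof.
\end{proof}

\begin{remark}\label{joint}
By \eqref{pvar} and Skorokhod's representation, along a subsequence we may assume that the convergence is almost sure and that the $p$-variations stay bounded on bounded time intervals. Line integrals along $\eta^n_t$ and along the cycles then converge as well.
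\end{remark}

\section{Cycle symmetry for diffusion processes on manifolds}
We return to a general drift. Put $\chi(c)=(1+e^{-\gamma(c)})^{-1}$, so that $\chi(c)+\chi(c^-)=1$. To \emph{resample} a cycle is to replace it by $c$ with probability $\chi(c)$ and by $c^-$ with probability $\chi(c^-)$. The law of the outcome depends only on the unoriented curve. For a function $f$ of cycles, write $\bar f(c)=\chi(c)f(c)+\chi(c^-)f(c^-)$.

\begin{theorem}\label{symmetry}
Let $X$ have any initial distribution.\\
(i) For each $t$, the law of $(\eta_t,\N_t)$ is unchanged when all cycles are resampled independently.\\
(ii) Let $\mathcal E\subset\{\diam c>\eps\}$ be a Borel set closed under reversal. Let $T_{\mathcal E}$ be the first time a cycle in $\mathcal E$ is formed, and let $c_{\mathcal E}$ be that cycle. On $\{T_{\mathcal E}<\infty\}$, the law of $(T_{\mathcal E},c_{\mathcal E})$ is unchanged when $c_{\mathcal E}$ is resampled.
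\end{theorem}

\begin{remark}
Suppose that $\mathcal E$ is the disjoint union of a set $\mathcal E^+$ and its reversal $\mathcal E^-$, and that $\gamma$ is constant on $\mathcal E^+$. Then (ii) gives \eqref{circle} for the forming times of $\mathcal E^\pm$. This applies, for example, when $b$ is closed and $\mathcal E^+$ is a nonzero real homology class.
\end{remark}

\begin{proof}[Proof of Theorem \ref{symmetry}]
The cycles $c$ and $c^-$ have the same vertices. So $D_{\lambda,z}$ depends on $z_c$ and $z_{c^-}$ only through $z_cq(c)+z_{c^-}q(c^-)$, and $D_{\lambda,z}=D_{\lambda,\bar z}$. Likewise, the sum over $\xi$ in \eqref{palm} is the same for $c$ and $c^-$. Thus \eqref{gen} and \eqref{palm} give, for the chain,
\[
E[G(\eta_t)z^{\N_t}]=E[G(\eta_t)\bar z^{\N_t}],\qquad
E\sum_{(t,c)\in\N}e^{-\lambda t}z^{\N_{t-}}g(c)=E\sum_{(t,c)\in\N}e^{-\lambda t}z^{\N_{t-}}\bar g(c).
\]
Take $G$ bounded and continuous and $z=e^{-f}$, with $f\ge0$ and $g$ test functions. Both identities pass to the limit by Remark \ref{joint}. Here \eqref{blocks} and \eqref{count} give uniform integrability, and distinct atoms of the limit have distinct times.

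The first identity is (i). The second says that the intensity measure of the triples $(t,\N_{t-},c)$, for $(t,c)\in\N$, is invariant under resampling $c$. Restricting it to $\{\N_{t-}(\mathcal E)=0,\ c\in\mathcal E\}$ gives (ii).
\end{proof}

The symmetry also controls the small cycles. Let $\psi(u)=\min(u^2,|u|)$.

\begin{lemma}\label{small}
Start the chain from $m$. For every smooth one-form $\alpha$, all $t$, and all small $\eps$,
\[
E\int_{\{\diam c\le\eps\}}\psi\Big(\oint_c\alpha\Big)\N^n_t(dc)\le C_\alpha t\eps.
\]
\end{lemma}
\begin{proof}
Let $\beta$ be an antisymmetric function on edges with $|\beta|\le C\delta$, extended additively to paths. Then $\beta(X[0,t])=\beta(\eta_t)+\sum_c\beta(c)$, summed over the cycles formed by time $t$. Under $P^0$, the discrete form of Theorem \ref{symmetry}(i) makes the signs of the $\beta(c)$ conditionally independent and fair. Hence
\[
E^0\prod_c\cosh\beta(c)\le E^0\cosh\beta(X[0,t])\le e^{Ct}.
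\]
The last bound holds because the generator with off-diagonal entries multiplied by $e^{\pm\beta}$ has quadratic form at most $\sum_{x,y}a(x,y)(\cosh\beta(x,y)-1)f(x)^2\le C\|f\|_{L^2(m)}^2$. The rates under $P$ and $P^0$ are $O(\delta^{-2})$ and have ratio $1+O(\delta)$, so $E\log Z_t\le Ct$. The entropy inequality and the bound $\psi\le C\log\cosh$ now give
\[
E\sum_c\psi(\beta(c))\le C\Big(E\log Z_t+\log E^0\prod_c\cosh\beta(c)\Big)\le Ct.
\]
Choose a bounded number of families of disjoint balls of radius $2\eps$, such that every set of diameter at most $\eps$ lies in one of the balls. On each ball choose $g$ with $|\alpha-dg|\le C\eps$. For one family, put $\beta=\eps^{-1}\int(\alpha-dg)$ on the edges inside its balls and $\beta=0$ elsewhere. A cycle inside one of these balls has $\psi(\oint_c\alpha)=\psi(\eps\beta(c))\le\eps\psi(\beta(c))$. Summing over the families proves the lemma.
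\end{proof}

\begin{theorem}
If $X_0$ has a density, then for every smooth one-form $\alpha$,
\[
\int_0^t\alpha\circ dX=\int_{\eta_t}\alpha+\lim_{\eps\to0}\int_{\{\diam c>\eps\}}\Big(\oint_c\alpha\Big)\N_t(dc)\qquad\text{in probability}.
\]
\end{theorem}
\begin{proof}
By absolute continuity we may take $b=0$ and $X_0$ uniform. For the chain the identity is exact when all cycles are included. Let $W$ be the contribution of the cycles of diameter at most $\eps$. Their signs are conditionally independent and fair, so Lemma \ref{small} gives
\[
E(W^2\wedge1)\le E\Big[1\wedge\sum_{\diam c\le\eps}\Big(\oint_c\alpha\Big)^2\Big]\le Ct\eps.
\]
For all but countably many $\eps$, the other terms converge by Lemma \ref{standard}(b) and Remark \ref{joint}. The bound then holds for the error in the limit, and it extends to every small $\eps$ by right-continuity.
\end{proof}

\section{Strong law of large numbers for sample circulations}
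The \emph{sample circulation} of $X$ up to time $t$ is the measure $\N_t/t$.

\begin{theorem}\label{lln}
There is a measure $w$ on $\mathcal C$, depending only on $M$ and $b$, such that for any initial distribution
\[
\frac1t\N_t(f)\to w(f)\qquad\text{almost surely and in }L^1
\]
for every bounded Borel function $f$ vanishing on some set $\{\diam c\le\eps\}$. The circulations $w^n$ of any discretization converge to $w$. The measure $w$ is carried by Jordan curves of finite $p$-variation, and it satisfies $w(\diam c>\eps)\le C\eps^{-2}$ and $dw/dw^-=e^\gamma$.
\end{theorem}

On the circle the cycles form a renewal process. Here the path never returns to its starting point, and a cycle may contain arbitrarily old pieces of it. We therefore first prove estimates that are uniform in time. Fix $\eps\in(0,1]$, on which constants may now depend, and take $n$ large. For integers $t\ge1$, let $\nu=\nu^n_t$ be the restriction of $E\N^n_t/t$ to $\{\diam c>\eps\}$. Put
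\[
\Theta(c)=1+\|c\|_p^p+\max_xE_x\tau_c.
\]

\begin{lemma}\label{uniform}
The function $\|c\|_p^p$ is uniformly integrable under the measures $\nu^n_t$, and $\nu^n_t(\Theta>A)\le CA^{-1/9}$. Both statements also hold for $w^n$ restricted to $\{\diam c>\eps\}$.
\end{lemma}
\begin{proof}
By \eqref{count}, $\nu$ has bounded mass. Split a cycle into its pieces $c_j$ made in the different windows, and let $k(c)$ be the number of pieces. The argument for \eqref{count}, with windows in place of blocks, gives $\sum_c(k(c)-2)^+\le t$. Keeping the pieces as marks on the cycles, we thus have $\int k\,d\nu\le C$.

Since $B_r(c_j)\le R_{j,r}+1$, \eqref{count} gives, for sums over cycles of diameter greater than $\eps$,
\[
\sum_cB_r(c_j)\le(r^{-p_0}+2)\,\#\{c:c_j\ne\emptyset\}+Y_{j,r}1_{\{R_{j,r}>r^{-p_0}\}}.
\]
By Lemma \ref{few} and the Cauchy--Schwarz inequality, the last term has mean at most $Cr^{-2}r^{\kappa/3}=Cr^{-p_0}$. Hence $\int S_r\,d\nu\le Cr^{-p_0}$. Since $p>p_0$, \eqref{variation} reduces the first claim to the uniform integrability of $S_r$ for each fixed $r$.

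Let $\rho\le r$; the finitely many $n$ with $\delta'>\rho$ may be ignored. Call a piece large if its diameter exceeds $\rho$. Grouping consecutive pieces that are not large, $\lfloor r/\rho\rfloor$ at a time, gives
\begin{equation}\label{pieces}
S_r(c)\le1+\frac{2\rho}rk(c)+\sum_{j:\ c_j\text{ large}}(B_\rho(c_j)+1).
\end{equation}
The second term is small in $L^1(\nu)$ when $\rho$ is small. By \eqref{count}, for each $j$ the quantities $B_\rho(c_j)+1$ over all large pieces add up to at most $4Y_{j,\rho}$.

Fix an integer $s$, and call $c_j$ old if $c$ is formed after time $j+1+s$. A cycle has at most $s+2$ pieces that are not old. Their contribution to \eqref{pieces} therefore has squared $L^2(\nu)$-norm at most $16(s+2)\sup_jEY_{j,\rho}^2$. Now suppose that window $j$ has an old large piece. Then $X$ avoids, throughout $[j+1,j+1+s]$, the shortest initial subpath of $\eta^{(j)}_{j+1}$ of diameter at least $\rho/2$. By Lemma \ref{thick} and \eqref{hit}, this has probability at most $Cr_1^2+Cr_1^{-3}/s$ for every small $r_1$. So by \eqref{blocks} the contribution of the old pieces tends to $0$ in $L^1(\nu)$ as $s\to\infty$, uniformly in $n$ and $t$. This proves the first claim.

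For the second, let $r\ge\delta$ be small. If $k(c)<\eps r^{-1/3}$, then some piece $c_j$ has diameter greater than $r^{1/3}$. That piece is $r$-thick if $H_r$ holds for window $j$. By \eqref{hit} and \eqref{count},
\[
\nu\big(\max_xE_x\tau_c>Cr^{-3}\big)\le Cr^{1/3}+\sup_jE[Y_{j,r^{1/3}};H_r^c]\le Cr^{1/3}.
\]
For $r<\delta$ the left side is zero. Markov's inequality for $\|c\|_p^p$ completes the bound. The statements for $w^n$ follow on letting $t\to\infty$.
\end{proof}

\begin{lemma}\label{ratio}
For every cycle of the chain and every $\lambda>0$,
\[
\Big|\log\frac{\lambda w_\lambda(c)}{w^n(c)}\Big|+\big|\log E_xe^{-\lambda\tau_c}\big|\le C\lambda\Theta(c).
\]
\end{lemma}
\begin{proof}
Jensen's inequality handles the second term. Let $P_t$ be the semigroup and $P^c_t$ the semigroup killed on $c$. By \eqref{mean},
\[
\frac d{d\lambda}\log(\lambda w_\lambda(c))=\int_0^\infty e^{-\lambda t}\big(1-\Tr P_t+\Tr P^c_t\big)\,dt.
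\]
For $t\ge1$, Lemma \ref{standard}(a) gives $|1-\Tr P_t|\le Ce^{-t/C}$ and $\Tr P_t^c\le CP_m(\tau_c>t-1)$. For $t\le1$, the difference $\Tr P_t-\Tr P^c_t$ is the mass of the loops of duration $t$ that meet $c$. By rotation, this is at most twice the mass of those that meet $c$ in their first half. Covering $c$ by $S_{\sqrt t}(c)$ balls of radius $\sqrt t\vee\delta$, we obtain
\[
0\le\Tr P_t-\Tr P_t^c\le C(t\vee\delta^2)^{-d/2}P_m(\tau_c\le t/2)\le CS_{\sqrt t}(c)\le C(1+t^{-p/2}\|c\|_p^p).
\]
Since $p<2$, the derivative is at most $C\Theta(c)$ in absolute value. It remains to integrate from $0$ to $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lln}]
We may start from a point. Let $0\le f\le1$ vanish on $\{\diam c\le\eps\}$. We first show that for $\lambda\le1$, uniformly in $n$ and $f$,
\begin{equation}\label{rate}
\lambda E|\N^n_T(f)-w^n(f)T|\le C\lambda^{1/18}.
\end{equation}
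Put $g=f1_{\{\Theta\le\lambda^{-1/2}\}}$ and $u=w^n(g)$. By Lemma \ref{uniform}, $f-g$ contributes at most $C\lambda^{1/18}$. Let $\varphi(\lambda')=\int_0^\infty e^{-\lambda't}E\N^n_t(g)\,dt$. By \eqref{mean} and Lemma \ref{ratio},
\[
\lambda w_\lambda(g)=u+O(\lambda^{1/2}),\qquad \lambda'^2\varphi(\lambda')=u+O(\lambda^{1/2})\quad\text{for }\lambda\le\lambda'\le2\lambda.
\]
As $\varphi$ is convex,
\[
E[T\N^n_T(g)]=-\lambda\varphi'(\lambda)\ge\lambda\,\frac{\varphi(\lambda)-\varphi(\lambda+\lambda^{5/4})}{\lambda^{5/4}}\ge\frac{2u-C\lambda^{1/4}}{\lambda^2}.
\]
Next, $\partial D_{\lambda,z}(A)/\partial z_c=-q(c)D_{\lambda,z}(A\cup c)1_{\{c\cap A=\emptyset\}}\le0$. So at $z\equiv1$, the logarithmic derivative of $D_{\lambda,z}(A)/D_{\lambda,z}(\emptyset)$ in $z_c$ is at most $w_\lambda(c)$. Differentiating \eqref{palm}, we find
\[
E\N^n_T(g)^2=E\N^n_T(g^2)+2E\sum_{(t,c)}e^{-\lambda t}g(c)\N^n_{t-}(g)\le w_\lambda(g)+2w_\lambda(g)^2\le\frac{2u^2+C\lambda^{1/2}}{\lambda^2}.
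\]
Since $ET^2=2\lambda^{-2}$, the last two displays give $\lambda^2E(\N^n_T(g)-uT)^2\le C\lambda^{1/4}$. This proves \eqref{rate}.

For continuous $f$, the means $E\N^n_T(f)$ converge by Theorem \ref{process}, \eqref{blocks} and \eqref{count}. So \eqref{rate} shows that $w^n(f)$ is a Cauchy sequence. By Lemma \ref{uniform}, the $w^n$ are tight away from the small cycles, and hence converge to a measure $w$. The bound $w(\diam c>\eps)\le C\eps^{-2}$, with $C$ independent of $\eps$, comes from \eqref{blocks} and \eqref{count}.

Now \eqref{rate} holds for $\N$ and $w$ when $f$ is continuous, and by approximation in $L^1(w+E\N_T)$ when $f$ is Borel. Thus $w(f)=\lim_{\lambda\to0}\lambda E\N_T(f)$ for Borel $f$. It follows that $w$ does not depend on the discretization and is carried by Jordan curves of finite $p$-variation. By Theorem \ref{symmetry}(i) we also have $w(f)=w(\bar f)$. This means $w=\chi\cdot(w+w^-)$, that is, $dw/dw^-=e^\gamma$.

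Finally take $\lambda=1/t$ and $h\in(0,1)$. If $\N_t(f)/t>(1+h)w(f)+h$ and $T\in[t,(1+h)t]$, then $\lambda|\N_T(f)-w(f)T|\ge h$. As $T$ is independent, the first event has probability at most $C_ht^{-1/18}$. The lower deviation is bounded in the same way. The Borel--Cantelli lemma along $t=(1+h)^k$ and the monotonicity of $\N_t(f)$ give almost sure convergence. Convergence in $L^1$ follows because $\N_t(f)/t$ is bounded in $L^2$ for $t\ge1$.
\end{proof}

\section{Cycle representation and fluctuation theorems}
\subsection{Stationary current and entropy production rate}
Let $\pi$ be the invariant density of $X$. The stationary current is the divergence-free field $j=\pi b-\frac12\nabla\pi$. Recall from \cite[Chapter 5]{JQQ} that the mean rate of a line integral and the entropy production rate are
\[
J(\alpha):=E_\pi\int_0^1\alpha\circ dX=\int_M\langle\alpha,j\rangle\,d\mathrm{vol},\qquad e=2\int_M\frac{|j|^2}\pi\,d\mathrm{vol}.
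\]

\begin{theorem}\label{main}
For every smooth one-form $\alpha$, the function $c\mapsto\oint_c\alpha$ is integrable with respect to $|w-w^-|$, and
\[
J(\alpha)=\frac12\int\Big(\oint_c\alpha\Big)(w-w^-)(dc),\qquad e=\frac12\int\log\frac{dw}{dw^-}\;d(w-w^-).
\]
\end{theorem}
\begin{proof}
Let $J^n(\alpha)$ be the stationary mean of the line integral along $X^n[0,1]$. Every limit of the invariant laws of the chains is invariant for $X$. So $J^n(\alpha)\to J(\alpha)$ by Lemma \ref{standard}(b). Decompose $X^n[0,t]$ into $\eta^n_t$ and cycles, divide by $t$, and let $t\to\infty$. Since $w^n(c)=e^{\gamma(c)}w^n(c^-)$, this gives
\[
J^n(\alpha)=\sum_cw^n(c)\oint_c\alpha=w^n(g),\qquad\text{where } g(c)=\tanh\frac{\gamma(c)}2\oint_c\alpha.
\]
We have $|g(c)|\le\psi(\oint_c\alpha)+\psi(\gamma(c))$. Letting $t\to\infty$ in Lemma \ref{small} therefore yields
\begin{equation}\label{tail}
\int_{\{\diam c\le\eps\}}|g|\,dw^n\le C\eps.
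\end{equation}
Moreover, $g$ is continuous on sets of bounded $p$-variation and $|g|\le C(1+\|c\|_p^p)$. By Lemma \ref{uniform} and Theorem \ref{lln}, $w^n(fg)\to w(fg)$ and $w^n(f|g|)\to w(f|g|)$ for every test function $f$. Hence \eqref{tail} holds for $w$ as well, $g$ is $w$-integrable, and $J(\alpha)=w(g)$. This is the first formula, because $g(c^-)=g(c)$ and $w-w^-=\tanh(\gamma/2)(w+w^-)$.

Since $j$ is divergence-free, $e=\int\langle2b-\nabla\log\pi,j\rangle\,d\mathrm{vol}=J(2b)$. The second formula is thus the first with $\alpha=2b$, as $\oint_c2b=\gamma(c)=\log(dw/dw^-)(c)$.
\end{proof}

\subsection{Fluctuation theorems for sample circulations}
The three identities below extend the transient, Kurchan--Lebowitz--Spohn-type, and integral fluctuation theorems of \cite{GJJ}.

\begin{proposition}
Let $\mathcal E$ be as in Theorem \ref{symmetry}. Put $\Sigma_t=\N_t(\gamma1_{\mathcal E})$, and let $\N_t^*$ be $\N_t$ with all cycles in $\mathcal E$ reversed. Let $f$ be a real Borel function vanishing off $\mathcal E$, and put $f^*(c)=f(c^-)-\gamma(c)1_{\mathcal E}(c)$. For any initial distribution, any $t$, and any measurable $G\ge0$,
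\[
EG(\N^*_t)=E[G(\N_t)e^{-\Sigma_t}],\qquad Ee^{\N_t(f)}=Ee^{\N_t(f^*)},\qquad Ee^{-\Sigma_t}=1.
\]
\end{proposition}
\begin{proof}
Condition on the unoriented cycles, finitely many of which lie in $\mathcal E$. By Theorem \ref{symmetry}(i), reversing these multiplies the probability of their orientations by $\prod\chi(c^-)/\chi(c)=e^{-\Sigma_t}$. This is the first identity. The others are the cases $G(\N_t)=e^{\N^*_t(f)}$ and $G=1$.
\end{proof}

\subsection{Reversibility}
\begin{corollary}
The following are equivalent: (i) $X$ is reversible; (ii) $e=0$; (iii) $w=w^-$; (iv) $\gamma(c)=0$ for $w$-almost every $c$.
\end{corollary}
\begin{proof}
Both (i) and (ii) say that $j=0$. The other equivalences follow from $dw/dw^-=e^\gamma$ and from Theorem \ref{main}, which gives $e=\int\gamma\tanh(\gamma/2)\,dw$.
\end{proof}

\section{Appendix}
Here we prove Lemmas \ref{standard} and \ref{thick}. By (D1), the graphs are uniformly roughly isometric to $M$ rescaled by $1/\delta$. They therefore satisfy volume doubling and the Poincar\'e inequality with uniform constants \cite{CS}. By Delmotte's theorem \cite{Del}, the chain under $P^0$ satisfies the parabolic Harnack inequality, two-sided Gaussian bounds, and H\"older estimates for the heat kernel, all uniformly in $n$. We use two standard consequences.
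\begin{itemize}
\item[(G1)] If $d=3$ and $\rho\ge\delta$, the chain from $x$, killed at rate $1$, hits $\Ball(y,\rho)$ with probability at most $C\rho/|x-y|$.
\item[(G2)] For small $\ell\ge C_1\delta$, the Green density $G$ of $\Ball(x,20\ell)$ satisfies $G(y,z)\le C\int_{|y-z|\vee\delta}^{100\ell}u^{1-d}du$. For $y,z\in\Ball(x,15\ell)$ it also satisfies $G(y,z)\ge\ell^{2-d}/C$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{standard}]
For $b=0$, part (a) follows from the Gaussian bounds, and (c) follows from (D2) and the H\"older estimates.

For (b), let $g$ be smooth. Under $P^0$, $g(X^n)$ is the sum of $\int Q^0g(X^n_s)ds$ and a martingale with jumps $O(\delta)$ at rate $O(\delta^{-2})$. The martingale has bounded exponential moments of all orders. By (D3) and Khas'minskii's lemma, so does the total variation of the other term. A one-form is a finite sum of forms $f\,dg$, and
\[
\int_{[x,y]}f\,dg=\tfrac12(f(x)+f(y))(g(y)-g(x))+O(\delta^3).
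\]
So line integrals have a decomposition with the same bounds. By the convergence theorem for stochastic integrals \cite{KP}, they converge jointly with $X^n$ to the Stratonovich integrals. Their martingale parts converge too, by uniqueness of the decomposition of a continuous semimartingale. If $\mathcal M$ is the martingale part for the form $b$, then $\log Z_t=\mathcal M_t-\frac12\langle\mathcal M\rangle_t+O(\delta t)$. This proves (b).

For general $b$, the Cauchy--Schwarz inequality transfers the exit estimate and gives $\|P_t\|_{L^2\to L^\infty}\le C(t\vee\delta^2)^{-d/4}$. The adjoint of $P_t$ obeys the same bound, since its weight is $Z_t$ with the sign of the line integral of $b$ changed. This gives the upper bound on $\mathsf p_t$. The densities for the drifts $b$ and $-b$ satisfy $Z_1^bZ_1^{-b}\ge1/C$. Cauchy--Schwarz under the bridge law then gives $\mathsf p_1^b\mathsf p_1^{-b}\ge(\mathsf p_1^0)^2/C$, and the lower bound follows.

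To construct a discretization, take a smooth triangulation of $M$. Let $V_n$ consist of the points whose barycentric coordinates are multiples of $1/n$. In the standard coordinates of a simplex, these points lie in $n^{-1}\mathbb Z^d$. Let $\mathsf g$ be the metric there. For any sufficiently large finite set $U$ of nonzero integer vectors, taken up to sign, we can write
\[
\sqrt{\det\mathsf g}\;\mathsf g^{-1}=\sum_{v\in U}\theta_v\,v\otimes v
\]
with smooth $\theta_v>0$. Indeed, the matrices on the left lie in the interior of the cone spanned by the $v\otimes v$, and local solutions can be glued by a partition of unity. Give $x$ the mass $n^{-d}\sqrt{\det\mathsf g(x)}$, and give the pair $\{x,x+v/n\}$ the conductance $\frac12n^{2-d}\theta_v(x+v/2n)$. On a face, use any adjacent simplex. Give conductance $n^{2-d}$ to the further pairs required by (D1); for large $U$ these lie within $O(\delta)$ of the faces. Then divide all masses and conductances by the total mass.

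For smooth $g$, the function $Q^0g$ is $O(1/\delta)$ within $O(\delta)$ of the faces and bounded elsewhere. By the Gaussian bounds, $X_s$ lies in this layer with probability at most $C\delta/\sqrt s$, which gives (D3). For (D2), let $f$ be continuous. The functions $u_n=(\lambda-Q^0_n)^{-1}f$ are bounded and equicontinuous, and they minimize
\[
\tfrac12\sum_{x,y}a_n(x,y)(u(x)-u(y))^2+\sum_xm_n(x)(\lambda u^2-2fu)(x).
\]
For smooth $u$ this converges to $\int(\frac12|\nabla u|^2+\lambda u^2-2fu)$, with respect to normalized volume. A uniform limit of the $u_n$ is continuous and lies in $H^1$ of each simplex, hence in $H^1(M)$. By weak lower semicontinuity inside each simplex, it minimizes the limiting functional. So $u_n\to(\lambda-\frac12\Delta)^{-1}f$ uniformly, which implies (D2) \cite[Chapters 1 and 4]{EK}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{thick}]
By Lemma \ref{standard}(b) and Cauchy--Schwarz, it suffices to treat $b=0$ with failure probability $Cr^4$. We may assume that $r$ is small. At the cost of a factor $e^t$, we may replace $X[0,t]$ by the range $\mathcal R$ of the chain killed at rate $1$.

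Let $L$ be a large integer, and put $\Lambda=L+\frac12$ and $\ell_j=\Lambda^{-j}$. Let $J$ be the largest integer with $\ell_{2J}\ge2C_1r$. Fix an $r$-net of $M$ with at most $Cr^{-3}$ points. Near a net point $x$ we use Euclidean geometry in normal coordinates. An \emph{$i$-link} is an arc whose endpoints are at distance $\ell_i$ and which lies in the closed ball of radius $\ell_i$ about one of them, its centre.

For $J\le j<2J$, consider the $j$-links, with centre at distance $10\ell_j$ from $x$, of paths with vertices in $\mathcal R$. Call $j$ \emph{good} if for each such link there is a probability measure $\omega$ on the vertices of its edges with
\begin{equation}\label{frostman}
\omega(\Ball(z,u))\le C(u/\ell_j)^s\qquad\text{for all $z$ and all }u\ge\delta.
\end{equation}
The constants $C$ and $s>d-2$ will be fixed below.

\emph{Step 1: good scales suffice.} Suppose that for each net point at least half of the $j$ are good. Let $K$ be a path as in the lemma, let $\dist(y,K)\le r$, and let $x$ be a net point within $r$ of $y$. Since $\ell_J\le C\sqrt r$, the path $K$ contains a link of the above kind for every $j$. If $j$ is good, (G2) and \eqref{frostman} show that the potential $G\omega$ is at least $\ell_j^{2-d}/C$ on $\Ball(x,15\ell_j)$ and at most $C\ell_j^{2-d}$ everywhere. So from any vertex of $\Ball(x,15\ell_j)$, the chain hits $K$ before leaving $\Ball(x,20\ell_j)$ with probability at least $1/C$. Hence from $y$ it leaves $\Ball(x,20\ell_J)$ without hitting $K$ with probability at most $(1-1/C)^{J/2}\le Cr^\kappa$, for some $\kappa\in(0,1/4]$. It is still in that ball at time $\sqrt r$ with probability at most $C\sqrt r$. Thus $K$ is $r$-thick.

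If $d=2$, every $j$ is good with $s=1$. Indeed, choose one vertex of the link in each shell of width $2C_1\delta$ about its centre, and let $\omega$ be uniform on these vertices. From now on $d=3$.

\emph{Step 2: subdivision.} We follow \cite{AB}. Take an $i$-link with $\ell_{i+1}\ge2C_1\delta$, and put $h=\ell_i/L>\ell_{i+1}$. Let $\Gamma^0$ be its first point. Given $\Gamma^0,\dots,\Gamma^{a-1}$, find the first point of the link at distance $h$ from their union, if there is one. Let $\Gamma^a$ be the shortest arc ending at that point whose endpoints are at distance $\ell_{i+1}$. This produces $(i+1)$-links $\Gamma^1,\dots,\Gamma^N$, the children, at mutual distances at least $h-\ell_{i+1}$.

Each point of $\Gamma^a$ is within $h$ of an earlier $\Gamma^{a'}$, and the last point of the link is at distance less than $h$ from their union. So the endpoints of the link are joined by a polygon with vertices on the link, steps at most $h$, and length less than $(N+1)h$. In particular $N\ge L$. Call the link \emph{straight} if $N\le L+1$. The polygon then lies in an ellipsoid with the endpoints as foci and semi-minor axis $h\sqrt{L+1}$. It crosses every plane perpendicular to the chord between the endpoints. For large $L$, every point of the chord of a straight link is therefore within $2\Lambda^{-1/2}\ell_i$ of $\mathcal R$.

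Iterate the subdivision for as long as it is defined. Call $j$ \emph{bad} if one of the $j$-links under consideration starts a line of descent $\Gamma_0\supset\dots\supset\Gamma_{k-1}$ in which more than half of the links are straight. If $j$ is not bad, split a unit mass equally among the children at each step. A link of generation $k$ then receives at most $(L(L+2))^{-k/2}=\Lambda^{-sk}$, where $s>1$ because $L(L+2)>\Lambda^2$. A ball of radius $\ell_{j+k}$ meets at most $C_L$ links of generation $k$. Moving the mass of each final link to a nearby vertex gives \eqref{frostman}. So every $j$ that is not bad is good.

\emph{Step 3: bad scales are rare.} Until $L$ is fixed, constants do not depend on it. Suppose that at least $J/2$ scales are bad for $x$. Choose a line of descent for each, and let $k\ge J/2$ be their total length. Record the bad scales, the lengths of the lines, and which links are straight. Record also the endpoints of each $i$-link in these lines, rounded to a grid of mesh $\ell_{i+1}$. Given the record of its parent, an endpoint has at most $C\Lambda^6$ possible values. So there are at most $(C\Lambda^{12})^k$ records.

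On the rounded chord of each straight $i$-link, mark $200$ points by a fixed rule. Take them at mutual distances at least $\ell_i/1000$, and at distance at least $\ell_i/8$ from the rounded first point of the next link in the line, if there is one. For such a point put $\ell(z)=\ell_i$. The total number $N'$ of marked points lies between $100k$ and $200k$, and $\mathcal R$ meets every ball $\Ball(z,3\Lambda^{-1/2}\ell(z))$.

Two marked points from the same line satisfy $|z-z'|\ge(\ell(z)\vee\ell(z'))/1000$. Points from the lines of two scales $j<j'$ satisfy $|z-z'|\ge\ell_j$. Summing geometric series, we get
\begin{equation}\label{schur}
\sum_{z'\ne z}\frac{\sqrt{\ell(z)\ell(z')}}{|z-z'|}\le C\qquad\text{for every marked }z.
\end{equation}
Sum over the order $z_1,\dots,z_{N'}$ in which the balls are first visited. By (G1), the probability that $\mathcal R$ meets all of them is at most
\[
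\sum\prod_{a<N'}\frac{C\Lambda^{-1/2}\ell(z_{a+1})}{|z_a-z_{a+1}|}
=\sum\sqrt{\frac{\ell(z_{N'})}{\ell(z_1)}}\prod_{a<N'}\frac{C\Lambda^{-1/2}\sqrt{\ell(z_a)\ell(z_{a+1})}}{|z_a-z_{a+1}|}.
\]
Here $\ell(z_{N'})/\ell(z_1)\le\Lambda^{J+k}\le\Lambda^{3k}$. By \eqref{schur}, the sum is at most $N'\Lambda^{2k}(C\Lambda^{-1/2})^{N'-1}\le(C\Lambda^{-47})^k$.

Now fix $L$ large. Summing over records, the probability that at least $J/2$ scales are bad for $x$ is at most $\sum_{k\ge J/2}(C\Lambda^{-35})^k\le2\Lambda^{-17J}$. Since $\Lambda^{-2J}\le Cr$, a union bound over the net gives failure probability at most $Cr^{17/2-3}\le Cr^4$. Step 1 completes the proof.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{QQ} M.-P. Qian and M. Qian, Circulation for recurrent Markov chains, \emph{Z. Wahrsch. Verw. Gebiete} 59 (1982).
\bibitem{JQQ} D.-Q. Jiang, M. Qian and M.-P. Qian, \emph{Mathematical Theory of Nonequilibrium Steady States}, Lecture Notes in Math. 1833, Springer, 2004.
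\bibitem{Kal} S. Kalpazidou, \emph{Cycle Representations of Markov Processes}, 2nd ed., Springer, 2006.
\bibitem{JJQ} C. Jia, D.-Q. Jiang and M.-P. Qian, Cycle symmetries and circulation fluctuations for discrete-time and continuous-time Markov chains, \emph{Ann. Appl. Probab.} 26 (2016).
\bibitem{PGJ} P. Pietzonka, J. Guioth and R. L. Jack, Cycle counts and affinities in stochastic models of nonequilibrium systems, \emph{Phys. Rev. E} 104 (2021).
\bibitem{GJJ} H. Ge, C. Jia and D.-Q. Jiang, Cycle symmetry, limit theorems, and fluctuation theorems for diffusion processes on the circle, arXiv:1311.2203.
\bibitem{QW} M. Qian and Z.-D. Wang, The entropy production of diffusion processes on manifolds and its circulation decompositions, \emph{Comm. Math. Phys.} 206 (1999).
\bibitem{ERT} Excess--rotational--topological decomposition of entropy production on Riemannian manifolds, preprint, arXiv:2612.34223.
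\bibitem{LSW} G. Lawler, O. Schramm and W. Werner, Conformal invariance of planar loop-erased random walks and uniform spanning trees, \emph{Ann. Probab.} 32 (2004).
\bibitem{Koz} G. Kozma, The scaling limit of loop-erased random walk in three dimensions, \emph{Acta Math.} 199 (2007).
\bibitem{Zhan} D. Zhan, Loop-erasure of plane Brownian motion, \emph{Comm. Math. Phys.} 303 (2011).
\bibitem{SS} A. Sapozhnikov and D. Shiraishi, On Brownian motion, simple paths, and loops, \emph{Probab. Theory Related Fields} 172 (2018).
\bibitem{BS} N. Berestycki and I. Sauzedde, Brownian paths as loop-decorated SLEs, arXiv:2602.04673.
\bibitem{CCLS} G. Cai, D. A. Croydon, X. Li and D. Shiraishi, Universality of loop-erased random walks, uniform spanning trees and random walk loop-catchers in three dimensions, arXiv:2612.24071.
\bibitem{KK} A. Kassel and R. Kenyon, Random curves on surfaces induced from the Laplacian determinant, \emph{Ann. Probab.} 45 (2017).
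\bibitem{BD} S. Benoist and J. Dub\'edat, An SLE$_2$ loop measure, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016).
\bibitem{AB} M. Aizenman and A. Burchard, H\"older regularity and dimension bounds for random curves, \emph{Duke Math. J.} 99 (1999).
\bibitem{Sch} O. Schramm, Scaling limits of loop-erased random walks and uniform spanning trees, \emph{Israel J. Math.} 118 (2000).
\bibitem{Cai} G. Cai, The Brownian loop-catcher, arXiv:2607.18070.
\bibitem{You} L. C. Young, An inequality of the H\"older type, connected with Stieltjes integration, \emph{Acta Math.} 67 (1936).
\bibitem{Vie} G. X. Viennot, Heaps of pieces I: basic definitions and combinatorial lemmas, in \emph{Combinatoire \'enum\'erative}, Lecture Notes in Math. 1234, Springer, 1986.
\bibitem{Hel} T. Helmuth, Loop-weighted walk, \emph{Ann. Inst. H. Poincar\'e D} 3 (2016).
\bibitem{EK} S. Ethier and T. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
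\bibitem{Wil} D. B. Wilson, Generating random spanning trees more quickly than the cover time, \emph{Proc. 28th ACM STOC} (1996).
\bibitem{CS} T. Coulhon and L. Saloff-Coste, Vari\'et\'es riemanniennes isom\'etriques \`a l'infini, \emph{Rev. Mat. Iberoamericana} 11 (1995).
\bibitem{Del} T. Delmotte, Parabolic Harnack inequality and estimates of Markov chains on graphs, \emph{Rev. Mat. Iberoamericana} 15 (1999).
\bibitem{KP} T. Kurtz and P. Protter, Weak limit theorems for stochastic integrals and stochastic differential equations, \emph{Ann. Probab.} 19 (1991).
\end{thebibliography}
\end{document}
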